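\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{How Much Perturbation Resilience Makes the\\
$k$-Median and $k$-Means LP Relaxations Integral?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Gupta \cite{CG18} proved that the natural LP relaxation of
$k$-center is integral on instances that are resilient to metric
perturbations by a factor of $2$. They asked whether $2$, or any constant,
suffices for $k$-median and $k$-means. We settle the question for both of the
standard definitions of resilience.
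\begin{itemize}
\item Under metric perturbations no constant suffices. On $n$ points, the
resilience that is necessary and sufficient for integrality is $\Theta(\log n)$
for $k$-median and $\Theta(\sqrt{\log n})$ for $k$-means. For the sum of $p$th
powers of distances it is $\Theta((\log n)^{1/p})$, uniformly in $p\ge1$.
\item Under the unrestricted perturbations of Awasthi, Blum and Sheffet
\cite{ABS12}, one absolute constant suffices for every $p$. For $k$-median the
threshold is exactly $2+\sqrt6$.
\end{itemize}
Nothing is assumed about the sizes of the clusters.
\end{abstract}

\section{Introduction}

In center-based clustering we choose $k$ centers among $n$ points of a metric
space and send every point to its nearest center. The $k$-median objective adds
up the resulting distances, $k$-means adds up their squares, and $k$-center
takes the largest. All three problems are NP-hard. Perturbation resilience
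\cite{BL12,ABS12} is a way to single out the instances that have a clear
answer: an instance is $\alpha$-resilient if its optimal clustering survives
every change of the distances by factors of at most $\alpha$. In the original
definition the new distances are an arbitrary function. Angelidakis, Makarychev
and Makarychev \cite{AMM17} introduced the weaker assumption of \emph{metric}
resilience, where only perturbations that are metrics count, and solved
$2$-metric-resilient instances of all three problems in polynomial time.

Their algorithm does not tell us whether its output is optimal on an instance
of unknown resilience. An integral LP relaxation does better: an optimal vertex
is either an optimal clustering or a proof that the instance is not resilient.
Chekuri and Gupta \cite{CG18} established integrality under $2$-metric
resilience for $k$-center, including its asymmetric and outlier versions. For
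the other two objectives they left the following open (their Questions~1
and~3).

\begin{question}\label{q:two}
Does $2$-metric resilience make the natural relaxations of $k$-median and
$k$-means integral?
\end{question}

\begin{question}\label{q:const}
Does some constant amount of resilience make them integral, without a balance
condition on the clusters?
\end{question}

\subsection{Our Results}

We treat the sum of $p$th powers of distances for any real $p\ge1$. As in
\cite{CG18}, centers are input points. Let $\alpha_p(n)$ be the infimum of the
$\alpha\ge1$ such that the natural LP is integral on every
$\alpha$-metric-resilient instance with at most $n$ points. Logarithms are to
base $2$.

\begin{theorem}\label{thm:metric}
For all $p\ge1$ and $n\ge5$,
\[
\tfrac1{60}(\log n)^{1/p}\le\alpha_p(n)\le2^{15}(\log n)^{1/p}.
\]
The lower bound holds already for $k=2$.
\end{theorem}

So in the model of \cite{CG18} both questions have negative answers, and we
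know the correct order of growth. The threshold is bounded once
$p\ge\log\log n$, which agrees with the behavior of $k$-center. It is also
bounded on planar metrics and on metrics of bounded doubling dimension
(Remark~\ref{rem:padded}).

With the original definition of resilience, Question~\ref{q:const} has a
positive answer.

\begin{theorem}\label{thm:general}
Consider resilience to perturbations that need not be metrics.
\begin{enumerate}
\item[(a)] For every $p\ge1$, the LP is integral on all $2^{14}$-resilient
instances.
\item[(b)] The $k$-median LP is integral on all $\alpha$-resilient instances if
and only if $\alpha\ge2+\sqrt6\approx4.449$.
\end{enumerate}
\end{theorem}

Part (a) uses only symmetric perturbations. The positive half of (b) uses the
full definition in \cite{ABS12}, which does not require symmetry. We do not
determine the exact constant for $p>1$ or for symmetric perturbations alone,
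and we have not optimized the numbers $60$, $2^{14}$ and $2^{15}$.

The two models differ for the following reason. The LP can gain by spreading
slightly more than one center over a cluster, so that each point avoids the few
centers farthest from it. Resilience limits only what a second \emph{whole}
center gains after a perturbation. If the perturbation is a metric, the
distance to a center is a Lipschitz function. On an expander such functions are
nearly constant, so a second center is nearly useless although the fractional
gain can be large.

\subsection{Related Work}

\paragraph{Resilient clustering.}
Exact algorithms were given for resilience $3$ in \cite{ABS12}, for $1+\sqrt2$
in \cite{BLi16}, and for $2$ in \cite{BHW16} ($k$-center) and \cite{AMM17}.
Local search is exact for $k$-median when $\alpha>3$, under a stronger
definition that also fixes the centers \cite{CS17}; see \cite{MM20} for the
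related certified algorithms. Besides \cite{CG18}, the closest work is the
thesis of Angelidakis \cite{Ang18}. It gives an LP-based algorithm for
resilient $k$-center and resilient $k$-median instances with a fractional LP
optimum, and it leaves open whether such instances exist with resilience
$2-\eps$. We know of no earlier integrality theorem for $k$-median or $k$-means
that assumes resilience alone.

\paragraph{Techniques.}
Our dual certificate has the standard form used for stochastic ball models
\cite{ABCKVW15,DM21}; the new part is the choice of the dual values. The lower
bound in Theorem~\ref{thm:metric} starts from the quotients of the hypercube by
linear codes studied by Khot and Naor \cite{KN06}. The upper bound uses region
growing \cite{Awe85,LR99}. Both of our integrality proofs close one cluster in
order to split another. Ravichandran and Reyzin \cite{RR26} use an exchange of
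this kind for sum-of-radii clustering.

\medskip\noindent{\bf Organization:}
Section~\ref{sec:prelim} has the definitions and the dual certificate.
Sections~\ref{sec:mlower} and~\ref{sec:mupper} prove Theorem~\ref{thm:metric}
and Theorem~\ref{thm:general}(a). Sections~\ref{sec:gupper}
and~\ref{sec:glower} prove the two halves of Theorem~\ref{thm:general}(b).

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions \& Notation}

\paragraph{Perturbation resilience.}
An instance is a metric space $(V,d)$ with $n$ points and an integer $k\le n$.
An \emph{$\alpha$-perturbation} is any function $d'$ on $V\times V$ with
$d/\alpha\le d'\le d$. Under $d'$, serving a point $j$ from a center $f$ costs
$d'(f,j)^p$, and we choose $k$ centers to minimize the total cost. The instance
is \emph{$\alpha$-resilient} if there is a partition
$\mathcal C=\{C_1,\dots,C_k\}$ such that, for every $\alpha$-perturbation,
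every nearest-center assignment to every optimal set of centers induces
$\mathcal C$. It is \emph{$\alpha$-metric-resilient} if this holds for the
perturbations that are metrics. The optimal centers may depend on $d'$.

\paragraph{The relaxation.}
The natural LP is
\[
\min\sum_{f,j\in V}d(f,j)^px_{fj}\quad\text{subject to}\quad
\sum_fx_{fj}=1\ \ \forall j,\qquad 0\le x_{fj}\le y_f\ \ \forall f,j,\qquad
\sum_fy_f\le k .
\]
We call it \emph{integral} if every optimal solution is a convex combination of
integral optimal solutions. In our counterexamples the LP value is strictly
below the optimal clustering cost, so the theorems also hold if one asks only
for the existence of an integral optimum. For $k=1$ the constraints force
$x_{fj}=y_f$ and the LP is integral. We assume $k\ge2$.

\paragraph{Notation.}
Write $t_+=\max(t,0)$ and $n_i=|C_i|$. Let
$S_i(d')=\min_{f\in C_i}\sum_{j\in C_i}d'(f,j)^p$, and call a minimizer a
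\emph{$d'$-center} of $C_i$. Put $S_i=S_i(d)$ and fix a $d$-center $c_i$. For
$j\in C_i$ let
\[
r_j=d(c_i,j),\qquad e_j=\min_{f\notin C_i}d(f,j).
\]
A function $u\ge0$ on $C_i$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{j\in C_i}\min(u_j,d(f,j))^p\ge S_i\qquad\text{for all }f\in C_i .
\end{equation}
Its \emph{price} is $\sum_{j\in C_i}u_j^p-S_i$. Increasing $u$ preserves
admissibility, and the case $f=c_i$ of \eqref{eq:adm} forces $u\ge r$.

\subsection{Three basic lemmas}

The proofs are routine and appear in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
Let the instance be resilient, in either sense, and let $d'$ be an allowed
perturbation. Any $d'$-centers $c_1',\dots,c_k'$ of $C_1,\dots,C_k$ form an
optimal solution under $d'$, of cost $\sum_iS_i(d')$. An assignment to $k$
centers that does not induce $\mathcal C$ costs strictly more. In particular,
$d'(c_i',j)<d'(c_l',j)$ for $j\in C_i$ and $l\ne i$.
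\end{lemma}

\begin{lemma}\label{lem:dual}
Suppose each $C_i$ has an admissible function $u$ with $u_j<e_j$ for all $j$,
and these $k$ functions have the same price. Then the LP is integral.
\end{lemma}

For $\sigma\ge1$, call $(V,d)$ \emph{$\sigma$-separable} if for every
$J\subseteq V$ and $t>0$ there are subsets of $J$ that have diameter at most
$t$, are at distance at least $t/\sigma$ from each other, and together contain
at least half of $J$.

\begin{lemma}\label{lem:grow}
Every metric on $n\ge2$ points is $(2\log n)$-separable.
\end{lemma}

\section{Fractional Optima under Metric Perturbation Resilience}
\label{sec:mlower}

\begin{theorem}\label{thm:mlower}
Let $m$ be an integer and suppose $1\le\alpha^p<m/(30p)$. There is an
$\alpha$-metric-resilient instance with $2^m+1$ points and $k=2$ whose LP value
is less than its optimal cost.
\end{theorem}

For $n\ge5$ take $m=\lfloor\log(n-1)\rfloor\ge\frac12\log n$. Since
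$(60p)^{1/p}\le60$, this gives the lower bound in Theorem~\ref{thm:metric}.

\subsection{An expanding metric with antipodes}

Let $G=\mathbb F_2^m$ and $N=2^m$. Expectations are over a uniform element of
$G$.

\begin{lemma}\label{lem:space}
There are a number $D\ge m/10$, an element $t\in G$ and a translation-invariant
metric $d$ on $G$ of diameter $D$ with the following properties.
\begin{enumerate}
\item[(i)] $d(0,t)=D$ and $\sum_zd(0,z)^p\le ND^p/2$.
\item[(ii)] Every $L$-Lipschitz function $F$ on $(G,d)$ has
$\E|F-\E F|\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $g_1,\dots,g_{8m}$ independently and uniformly from $G$. For a fixed
$\chi\ne0$, Hoeffding's inequality shows that fewer than a quarter of them
satisfy $\langle\chi,g_i\rangle=1$ with probability at most $e^{-m}$. As
$2^me^{-m}<1$, we can fix the $g_i$ so that this happens for no $\chi\ne0$.
They then generate $G$, and by Parseval's identity every $F$ satisfies
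\begin{equation}\label{eq:poincare}
\frac1{8m}\sum_i\E\,(F(z)-F(z+g_i))^2
=4\sum_\chi\widehat F(\chi)^2\Pr_i[\langle\chi,g_i\rangle=1]
\ge\operatorname{Var}F .
\end{equation}
Let $|z|$ be the least number of generators with sum $z$. Choose $t$ to
maximize $|t|$, and put $D=|t|$. Then
$2^m\le\sum_{s\le D}\binom{8m}s\le32^D(1+\frac1{32})^{8m}\le2^{5D+m/2}$, so
$D\ge m/10$. Define
\[
w(z)=\max\bigl\{\min(|z|,D/2),\ D-|z+t|\bigr\},\qquad d(x,y)=w(x+y).
\]
We have $w(0)=0$, $w(t)=D$, and $0<w(z)\le D$ for $z\ne0$. Also
$|w(z+z')-w(z')|\le|z|$. If $|z|\le D/2$ then $|z|\le w(z)$, and so
$w(z+z')\le w(z)+w(z')$. The same holds if $|z'|\le D/2$. In the remaining case
$w(z)+w(z')\ge D$. Hence $d$ is a metric.

From $|z|+|z+t|\ge D$ and the definition of $w$ we get $w(z)+w(z+t)\le D$. Thus
$w(z)^p+w(z+t)^p\le D^p$, which gives (i). Finally $d(z,z+g_i)\le1$, so
\eqref{eq:poincare} gives (ii).
\end{proof}

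\subsection{Proof of Theorem~\ref{thm:mlower}}

Add to $G$ one point $s$ at distance $\ell=D(N/3)^{1/p}$ from all of $G$, and
set $k=2$. Since $\alpha^p<m/30<N/3$, we have $\ell>\alpha D$. In particular
the result is a metric.

\begin{claim}
The instance is $\alpha$-metric-resilient, with clusters $G$ and $\{s\}$.
\end{claim}

\begin{proof}
Let $d'$ be a metric $\alpha$-perturbation. For $a\in G$ define
$F_a(z)=d'(a,z)^p$ on $G$. As $D<\ell/\alpha$, the centers $\{a,s\}$ induce
only the partition $\{G,\{s\}\}$, and they cost $N\,\E F_a$.

Because $d'$ is a metric and $d'\le d$, the function $F_a$ is
$pD^{p-1}$-Lipschitz on $(G,d)$. By Lemma~\ref{lem:space}(ii),
$\E(\E F_a-F_a)_+\le pD^{p-1}/2$. So two centers $a,b\in G$ cost at least
\[
N\,\E\min(F_a,F_b)+\frac{\ell^p}{\alpha^p}
\ge N\min(\E F_a,\E F_b)-NpD^{p-1}+\frac{ND^p}{3\alpha^p}.
\]
Since $\alpha^p<D/(3p)$, this exceeds the cost of $\{a,s\}$ or of $\{b,s\}$.
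Hence $s$ is in every optimal set of centers.
\end{proof}

The optimal cost under $d$ is therefore $S=\sum_zd(0,z)^p\le ND^p/2$. Now set
$y_z=1/(N-1)$ for $z\in G$ and $y_s=1-1/(N-1)$. Assign each $j\in G$ equally to
the $N-1$ points of $G$ other than $j+t$. Assign a $1/(N-1)$ fraction of $s$ to
a point of $G$, and the rest to $s$. This solution is feasible and costs
\[
\frac{N(S-D^p)+\ell^p}{N-1}=S+\frac{S-\frac23ND^p}{N-1}<S .
\]
This proves the theorem.\qed

\section{LP Integrality under Metric Perturbation Resilience}\label{sec:mupper}

\begin{theorem}\label{thm:mupper}
The LP is integral if $\alpha\ge2^{14}\sigma^{1/p}$ and one of the following
holds.
\begin{enumerate}
\item[(M)] The instance is $\alpha$-metric-resilient and $\sigma$-separable.
\item[(S)] The instance is resilient to all symmetric $\alpha$-perturbations,
and $\sigma=1$.
\end{enumerate}
\end{theorem}

Case (M) and Lemma~\ref{lem:grow} give the upper bound in
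Theorem~\ref{thm:metric}. Case (S) gives Theorem~\ref{thm:general}(a).

\subsection{Properties of a resilient instance}

We show that the clusters are far apart, that an extra center gains little in
any cluster, and then that the distances $r_j$ have a light tail. Let
$\Delta_i$ be the diameter of $C_i$, and put
\[
g_i=d(C_i,V\setminus C_i),\qquad \Lambda=\min_in_ig_i^p,\qquad
\Gamma=(4/\alpha)^p\Lambda .
\]

\begin{lemma}\label{lem:sep}
For $i\ne l$ we have $\max(\Delta_i,\Delta_l)\le4\,d(C_i,C_l)/\alpha$. In
particular $\Delta_i\le4g_i/\alpha$.
\end{lemma}

\begin{proof}
We may assume $\Delta=\Delta_l\ge\Delta_i$ and $\Delta>0$. The function
$d'=\max(d/\alpha,\min(d,\Delta/2))$ is a metric $\alpha$-perturbation. Let
$c_i',c_l'$ be $d'$-centers. Some $j\in C_l$ has $d(c_l',j)\ge\Delta/2$. By
Lemma~\ref{lem:basic}, $d'(c_i',j)>d'(c_l',j)\ge\Delta/2$. Hence
$\alpha\Delta/2<d(c_i',j)\le d(C_i,C_l)+2\Delta$, and the lemma follows because
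$\alpha\ge8$.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $\psi$ be a symmetric function on $C_l\times C_l$ with $0\le\psi\le d$. In
case (M), assume it is a pseudometric. Let $d'=\max(d/\alpha,\psi)$ on $C_l$,
and let $x$ be a $d'$-center of $C_l$. Then for every $f\in C_l$,
\[
\sum_{j\in C_l}\bigl(d'(x,j)^p-d'(f,j)^p\bigr)_+\le\Gamma .
\]
\end{lemma}

\begin{proof}
Let $i$ attain the minimum in $\Lambda$. If $i=l$, the sum is at most
$n_l\Delta_l^p\le\Gamma$. So let $i\ne l$.

Let $\pi$ fix the points of $C_l$ and map all other points to $c_l$. Extend
$\psi$ to $V$ as $\psi(\pi(\cdot),\pi(\cdot))$. The extension is at most $d$,
because $\Delta_l\le g_l$. Thus $d'=\max(d/\alpha,\psi)$ is an allowed
perturbation on all of $V$. Choose $d'$-centers $c_h'$ for all clusters, with
$c_l'=x$. They are optimal by Lemma~\ref{lem:basic}.

Let $C_h$ be a cluster at distance $g_i$ from $C_i$, and let $j\in C_i$. By
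Lemma~\ref{lem:sep}, $d(c_h',j)\le g_i+\Delta_i+\Delta_h\le2g_i$. Moreover
$\psi(c_h',j)$ is $0$ if $h\ne l$, and is at most $\Delta_l\le4g_i/\alpha$ if
$h=l$. So $d'(c_h',j)\le4g_i/\alpha$. Now replace the center $c_i'$ by $f$.
Sending $C_i$ to $c_h'$ costs at most $n_i(4g_i/\alpha)^p=\Gamma$, and the
points of $C_l$ save the sum in the statement. By optimality the saving is at
most $\Gamma$.
\end{proof}

Taking $\psi=d$ gives
\begin{equation}\label{eq:plain}
\sum_{j\in C_l}\bigl(r_j^p-d(f,j)^p\bigr)_+\le\Gamma\qquad\text{for all }f\in C_l .
\end{equation}

\begin{lemma}\label{lem:tail}
Let $W=32\sigma8^p\Gamma/p$. For every $l$ and $t>0$, at most $W/t^p$ points
$j\in C_l$ have $r_j>t$.
\end{lemma}

\begin{proof}
Let $J=\{j\in C_l:R<r_j\le2R\}$. It suffices to prove $|J|R^p\le W/2$ and sum
over $R=t,2t,4t,\dots$. Assume $J\ne\emptyset$.

\smallskip\noindent{\bf Case 1: some subset of $J$ of diameter at most $R/2$
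has at least $|J|/8$ points.}
Apply \eqref{eq:plain} with $f$ in this subset. We get
$\Gamma\ge\frac{|J|}8(R^p-(R/2)^p)\ge|J|R^p/16$, which is enough.

\smallskip\noindent{\bf Case 2: there is no such subset.}
Put $\delta=R/(2\sigma)$. In case (M), take subsets of $J$ of diameter at most
$R/2$, at mutual distance at least $\delta$, that cover half of $J$. Each has
fewer than $|J|/8$ points. Add them one at a time to the smaller of two groups.
This gives $A,B\subseteq J$ with $|A|,|B|\ge3|J|/16$ and $d(A,B)\ge\delta$. Let
$\phi=\min(d(\cdot,A),\delta)$. In case (S), note that $|J|>8$, split $J$ into
two parts $A,B$ as evenly as possible, and let $\phi$ be $0$ on $A$ and
$\delta$ elsewhere. In both cases $\phi=0$ on $A$ and $\phi=\delta$ on $B$. Set
\[
\psi(v,v')=\min\Bigl\{d(v,v'),\ \tfrac12\min(d(v,v'),R/4)
+\tfrac12|\phi(v)-\phi(v')|\Bigr\}.
\]
In case (M), $\phi$ is $1$-Lipschitz, so the second term attains the minimum
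and $\psi$ is a pseudometric.

Let $d'$ and $x$ be as in Lemma~\ref{lem:gain}. On one of $A$ and $B$, call it
$A'$, the value of $\phi$ differs from $\phi(x)$ by at least $\delta/2$. Fix
$f\in A'$. Every $j\in A'$ has $d'(f,j)\le\max(4R/\alpha,R/8)=R/8$. The points
of $J$ at distance less than $R/4$ from $x$ form a set of diameter at most
$R/2$, so there are fewer than $|J|/8$ of them. At least $|J|/16$ points
$j\in A'$ remain, and they have $d'(x,j)\ge R/8+\delta/4=(R/8)(1+1/\sigma)$.
Lemma~\ref{lem:gain} gives $\Gamma\ge\frac{|J|}{16}(R/8)^p\,p/\sigma$, that is,
$|J|R^p\le W/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mupper}}

Let $\lambda=\Lambda/2^p=(\alpha/8)^p\Gamma$ and fix a cluster $C_l$. Choose
$\beta>0$ so that $u=r+\beta$ has price $\lambda$ on $C_l$. Then
$n_l\beta^p\le\lambda\le n_l(g_l/2)^p$, so $u_j\le\Delta_l+g_l/2<e_j$. By
Lemma~\ref{lem:dual} it remains to show that $u$ is admissible.

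Let $\tau=(W/n_l)^{1/p}$. We first show $\beta>6\tau$. By Lemma~\ref{lem:tail}
the $s$th largest $r_j$ in $C_l$ is at most $\tau(n_l/s)^{1/p}$. If
$\beta\le6\tau$, then
\[
\lambda\le\sum_{j\in C_l}p\beta(r_j+\beta)^{p-1}
\le p(7\tau)^p\sum_{s=1}^{n_l}(n_l/s)^{1-1/p}
\le p^27^pW=32p\,\sigma\,56^p\,\Gamma .
\]
As $32p\le32^p$, this implies
$\alpha\le8\cdot32\cdot56\,\sigma^{1/p}<2^{14}\sigma^{1/p}$, a contradiction.

Now let $f\in C_l$. If $r_f\le\beta$, then $d(f,j)\le u_j$ for all $j\in C_l$,
and \eqref{eq:adm} holds by the definition of $S_l$. Suppose $r_f>\beta$. By
Lemma~\ref{lem:tail} at least $n_l/2$ points have $r_j\le2\tau$, and for them
$\min(u_j,d(f,j))\ge4\tau$. They contribute at least
$\frac{n_l}2(4^p-2^p)\tau^p\ge W\ge\Gamma$ to
\[
\sum_{j\in C_l}\bigl(\min(u_j,d(f,j))^p-r_j^p\bigr).
\]
By \eqref{eq:plain} the other points contribute at least $-\Gamma$. So
\eqref{eq:adm} holds.\qed

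\begin{remark}\label{rem:padded}
Suppose that for every $t$ there is a random partition of $V$ into sets of
diameter at most $t$ that leaves each ball of radius $t/\sigma$ uncut with
probability at least $1/2$. Keeping the points of $J$ whose balls are uncut
shows that $V$ is $\sigma$-separable. Such partitions exist with $\sigma=O(1)$
for subsets of weighted planar graphs \cite{KPR93,Rao99}, and with
$\sigma=O(q)$ in doubling dimension $q\ge1$ \cite{GKL03}. For these classes,
metric resilience $O(1)$ and $O(q^{1/p})$, respectively, implies integrality.
\end{remark}

\section{LP Integrality of $k$-Median under Perturbation Resilience}
\label{sec:gupper}

From now on $p=1$ and perturbations are unrestricted.

\begin{theorem}\label{thm:gupper}
The $k$-median LP is integral on every $(2+\sqrt6)$-resilient instance.
\end{theorem}

Throughout this section
\[
\gamma=\frac1{2+\sqrt6}=0.2247\ldots,\qquad
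\theta=\tfrac12-\gamma=\gamma(1+\gamma)=0.2752\ldots
\]
The two formulas for $\theta$ correspond to the two halves of the proof. Each
cluster has an admissible function of some price $\lambda$ such that, after a
perturbation, a second center saves $(\frac12-\gamma)\lambda$. On the other
hand, a cluster that has no room for price $\lambda$ can be closed, after a
perturbation, at a cost below $\gamma(1+\gamma)\lambda$.

\subsection{Splitting a single cluster}

Here $C$ is any metric space with $N\ge2$ points; resilience plays no role. For
$A\subseteq C$ let $K_A(x)=\sum_{j\in A}d(x,j)$, and let $K=K_C$. Let $c$
minimize $K$, and put $S=K(c)$, $r_j=d(c,j)$ and $R=\max_jr_j$.

A \emph{split} $(a,b,A,B)$ consists of two distinct points $a,b$ and a
partition $C=A\cup B$. Its \emph{gain} is $\min(X,Y,Z)$, where
\[
X=K_B(a)-\gamma K_B(b),\qquad Y=K_A(b)-\gamma K_A(a),\qquad
Z=S-\gamma K_A(a)-\gamma K_B(b).
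\]
Suppose we multiply by $\gamma$ the distances from $a$ to $A$ and from $b$ to
$B$. Serving $A$ from $a$ and $B$ from $b$ is then cheaper than serving $C$
from $a$ by $X$, cheaper than serving it from $b$ by $Y$, and cheaper than
serving it from any other point by at least $Z$. Note that $Z\ge X$ when $a=c$.

\begin{lemma}\label{lem:split}
There are an admissible $u\le r+R$ on $C$, of price $\lambda$, and a split
$(a,b,A,B)$ of gain at least $\theta\lambda$ with
$S-\gamma K(a)\ge\theta\lambda$.
\end{lemma}

The proof takes the rest of this subsection.

\paragraph{Choice of $u$.}
The function $r+R$ is admissible and $r$ is not. Let $\beta\in(0,R]$ be least
such that $r+\beta$ is admissible. As $C$ is finite, a single point $f_0$
violates \eqref{eq:adm} for all the functions $r+t$ with $0\le t<\beta$. A
violation requires $r_{f_0}>t$. Hence, with
$\tilde s_j=\min(d(f_0,j),r_j+\beta)$,
\begin{equation}\label{eq:f0}
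r_{f_0}\ge\beta,\qquad\sum_j\tilde s_j=S,\qquad r_j+\tilde s_j\ge\beta
\quad\text{for all }j .
\end{equation}
Summing the last inequality gives $N\beta\le2S$.

Among the $1$-Lipschitz admissible functions that are at most $r+\beta$, a
nonempty compact set, let $u$ have the least price $\lambda$. Then
$0<\lambda\le N\beta\le2S$. Put $g=\theta\lambda$. Since $(1-\gamma)S\ge g$,
the last condition of Lemma~\ref{lem:split} is automatic when $a=c$.

\subsubsection{The case of a small price}

\begin{claim}\label{cl:small}
If $(1-2\gamma)\lambda\le(1-\gamma)S$, some split $(c,f_0,A,B)$ has gain at
least $g$.
\end{claim}

\begin{proof}
Let $m_j=(r_j+\tilde s_j)/2$ and $\delta_j=\tilde s_j-r_j$. We write $m(A)$ for
$\sum_{j\in A}m_j$, and likewise for other weights. By \eqref{eq:f0},
$m_j\ge\beta/2$, $m(C)=S$, $\delta(C)=0$ and $\delta_{f_0}\le-\beta$. The set
$T=\{j:\delta_j=\beta\}$ contains $c$, and $\tilde s_j=d(f_0,j)$ outside $T$.

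Let $W=\min(S,3N\beta/4)$. The hypothesis and the inequality
$3(1-\gamma)/8>\theta$ give $(1-\gamma)W/2\ge g$. Choose $w_j\in[\beta/2,m_j]$
with $w(C)=W$. Suppose $T\subseteq A$ and $P:=\delta(A)=-\delta(B)\ge0$. Then
\[
X=(1-\gamma)m(B)+\tfrac{1+\gamma}2P\ge(1-\gamma)\bigl(w(B)+\tfrac34P\bigr),
\]
and in the same way $Y\ge(1-\gamma)(w(A)+\frac34P)$. So it is enough to find
such a partition in which both sides have weight at least $W/2-3P/4$.

Start with $A=\{j:\delta_j>0\}$ and $B=C\setminus A$. Call a side of larger
weight $w$ the donor. Its set $F$ of \emph{anchors} is $T$ if the donor is $A$,
and $\{f_0\}$ otherwise. While the donor weighs more than $W/2+3\beta/4$ and
contains a non-anchor of weight at most $3\beta/2$, move that point to the
other side. Throughout, $T\subseteq A$. Also $P\ge\beta|F|\ge\beta$, because
$\delta$ has one sign on the donor.

The donor always weighs at least $W/2-3\beta/4$. If it ends with weight at most
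$W/2+3\beta/4$, we are done. Otherwise each of its non-anchors has
$w_j>3\beta/2$, and so $w_j\le\frac32(w_j-\beta/2)$. Its weight is then at most
\[
\tfrac32(W-N\beta/2)+\beta|F|/2\le W/2+P/2,
\]
where we used $W\le3N\beta/4$. So the other side weighs at least $W/2-P/2$.
\end{proof}

There is one more easy case. Suppose $\sum_j(r_j-d(f,j))_+\ge g$ for some $f$.
Take $a=c$, $b=f$ and $B=\{j:d(f,j)<r_j\}$. Then $X\ge K_B(c)-K_B(f)\ge g$.
Since $K(f)\ge K(c)$, also $Y\ge K_A(f)-K_A(c)\ge g$, and the lemma holds.

\subsubsection{The case of a large price}

We may now assume
\begin{equation}\label{eq:large}
(1-\gamma)S<(1-2\gamma)\lambda,\qquad
\sum_j(r_j-d(f,j))_+<g\quad\text{for all }f\in C .
\end{equation}
In particular $\lambda>1.4S$ and $R<g$. Let $\eps=2S-\lambda$, so
$0\le\eps<0.6S$. We show that a typical point, used as a center, costs about
$2S$. Two such points will give the split.

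\begin{claim}\label{cl:conc}
$\sum_{x\in C}|K(x)-2S|\le N\eps$.
\end{claim}

\begin{proof}
Call a function $h=\min(u,d(f,\cdot))$ \emph{tight} if $\sum_xh(x)=S$. Tight
functions are $1$-Lipschitz.

\smallskip\noindent\emph{Step 1: for each $j$ there is a tight $h_j$ with
$h_j(j)=u_j$.}
For $t>0$ the function $u^t=\min(u,\ u_j-t+d(j,\cdot))$ is $1$-Lipschitz and has
a smaller sum than $u$. So it violates \eqref{eq:adm}, and one $f$ gives a
violation for a sequence of values $t\to0$. Since $u^t\to u$, the function
$h=\min(u,d(f,\cdot))$ is tight. For each $t$ in the sequence, the violation
gives an $x$ with $u_j-t+d(j,x)<h(x)\le h(j)+d(j,x)$. Hence $h(j)=u_j$.

\smallskip\noindent\emph{Step 2: if $h=\min(u,d(f,\cdot))$ is tight, then
$K(f)\le S+\eps$.}
Let $U=\{j:d(f,j)>u_j\}$, $q=|U|$ and $\mu=\sum_{j\in U}(u_j-r_j)$. By
tightness and \eqref{eq:large},
\[
\mu\le\sum_j(h(j)-r_j)_+=\sum_j(r_j-h(j))_+<\theta\lambda .
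\]
As $u$ is $1$-Lipschitz, $u_j-r_j\le u_c\le u_j+r_j$ for all $j$. Also
$u_c\le\beta\le2S/N$. Therefore
\[
S<(1-\theta)\lambda<\lambda-\mu\le(N-q)u_c\le2S(N-q)/N ,
\]
so $q<N/2$. Next,
\[
K(f)-S=\sum_{j\in U}(d(f,j)-u_j)\le qr_f-\mu\le qr_f+(N-q)u_c-\lambda .
\]
It remains to check that $qr_f+(N-q)u_c\le2S$. If $r_f\le u_c$, this follows
from $Nu_c\le2S$. Otherwise, since $q<N/2$,
\[
qr_f+(N-q)u_c\le qu_c+(N-q)r_f\le\sum_j(h(j)+r_j)=2S .
\]
Here we used that $h(j)+r_j$ is at least $u_c$ on $U$ and at least $r_f$
outside $U$.

\smallskip\noindent\emph{Step 3.}
Every tight $h$ satisfies $K(x)\le Nh(x)+S+\eps$ for all $x$. Indeed, if
$h(x)=u_x\ge r_x$ we use $K(x)\le Nr_x+S$, and if $h(x)=d(f,x)$ we use
$K(x)\le Nd(f,x)+K(f)$. Let $H=\sum_jh_j$. Averaging over $j$ gives
$K(x)\le H(x)+S+\eps$. In the other direction, $d(x,j)\ge u_j-h_j(x)$, and
summing over $j$ gives $K(x)\ge3S-\eps-H(x)$. Together,
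$|K(x)-2S|\le\eps+H(x)-S$. The claim follows because $\sum_xH(x)=NS$.
\end{proof}

\begin{claim}\label{cl:pair}
There are distinct $a,b\in C\setminus\{c\}$ with $K(a)\le K(b)$ such that
\[
K(b)\ge\lambda,\qquad S-\gamma K(b)\ge g,\qquad K(a)-\gamma K(b)\ge2g .
\]
\end{claim}

\begin{proof}
The point $c$ contributes $S$ to the sum in Claim~\ref{cl:conc}. So
$\eps\ge S/N$, and $S/(N-1)\le R<\theta(2-1/N)S$. This fails for $N=2,3$, so
$N\ge4$.

Let $\eta_1\le\eta_2$ be the two smallest values of $|K(x)-2S|$ over $x\ne c$,
and name the two points $a,b$ so that $K(a)\le K(b)$. Then
$\eta_1+(N-2)\eta_2\le N\eps-S$, which gives $\eta_1\le\eps$. We also have
\[
\eta_2+\gamma\eta_1\le(1+\gamma)\eps .
\]
This is clear if $\eta_2\le\eps$. Otherwise
$\eta_1+2(\eta_2-\eps)\le2\eps-S\le\eps/3$, so $\eta_2+\eta_1/2\le7\eps/6$,
which is stronger. Now $K(b)\ge2S-\eta_1\ge\lambda$, and
\begin{align*}
S-\gamma K(b)&\ge(1-2\gamma)S-\gamma(1+\gamma)\eps=\theta(2S-\eps)=g,\\
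K(a)-\gamma K(b)&\ge2(1-\gamma)S-(1+\gamma)\eps=2g+\gamma(2S-3\eps)\ge2g .
\qedhere
\end{align*}
\end{proof}

We build $A$ and $B$ by cut-and-choose: we cut according to $Y$ and choose
according to $X$. Let $\ell=d(a,b)$. For $j\in C'=C\setminus\{a,b\}$ put
$v_j=(d(b,j)-\gamma d(a,j))_+$. The triangle inequality and Claim~\ref{cl:pair}
give
\begin{equation}\label{eq:v}
\begin{gathered}
v_j\le(1-\gamma)d(b,j)+\gamma\ell,\\
v(C')\ge K(b)-\gamma K(a)-(1-\gamma)\ell\ge2g+\gamma\lambda-(1-\gamma)\ell .
\end{gathered}
\end{equation}

\begin{claim}\label{cl:cut}
$C'$ has a partition into two parts, each of $v$-weight at least $g-\ell$.
\end{claim}

\begin{proof}
We may assume $\ell<g$. List a heaviest point first, followed by the others in
nondecreasing order of weight. Take the shortest prefix of weight at least
$g-\ell$. By \eqref{eq:v} it exists, and we are done if its weight is at most
$g+\gamma\lambda+\gamma\ell$.

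If the prefix is a single point $j$, this bound holds because
$d(b,j)\le2R<2g$ and $2(1-\gamma)\theta\le\theta+\gamma$. Call $j$ \emph{big}
if $v_j>\gamma\lambda+\ell$. The bound also holds if the last point of the
prefix is not big. So suppose the prefix has at least two points and ends in a
big one. We derive a contradiction.

The first point is big, and all points that are not big precede the last point
of the prefix. Hence
\begin{equation}\label{eq:short}
\text{the first point and the points that are not big weigh less than $g-\ell$
in total.}
\end{equation}
The last point of the prefix is no heavier than the first, so the prefix weighs
less than $2(g-\ell)<v(C')$. It is therefore followed by a third big point. By
\eqref{eq:v}, each big $z$ has
$r_z\ge d(b,z)-r_b>\gamma\lambda/(1-\gamma)+\ell-r_b$. Also $r_a\ge r_b-\ell$.
Adding up $r$ over $a$, $b$ and three big points gives
\[
S>3\gamma\lambda/(1-\gamma)+2\ell-r_b .
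\]
With \eqref{eq:large}, this yields
$v_c\ge(1-\gamma)r_b-\gamma\ell>(5\gamma-1)\lambda$. But $c$ is not big, since
$v_c\le(1-\gamma)g+\gamma\ell$ and $(1-\gamma)\theta<\gamma$. So $c$ is not the
first point, and the two together weigh more than $(6\gamma-1)\lambda>g$. This
contradicts \eqref{eq:short}.
\end{proof}

By Claim~\ref{cl:pair}, the numbers $d(a,j)-\gamma d(b,j)$ sum over $C'$ to at
least $2g-(1-\gamma)\ell\ge2(g-\ell)$. So they sum to at least $g-\ell$ over
one of the parts from Claim~\ref{cl:cut}. Let $B$ be that part together with
$b$, and let $A$ be the other part together with $a$. Then $X\ge g$. Move every
$j\in A$ with $d(b,j)<\gamma d(a,j)$ to $B$. This only increases $X$, and
afterwards $Y\ge\ell+(g-\ell)=g$.

If $K_A(a)+K_B(b)\le K(b)$, then $Z\ge S-\gamma K(b)\ge g$. Otherwise
$K_A(a)>K_A(b)$ and, as $K(a)\le K(b)$, also $K_B(b)>K_B(a)$. In that case
exchange $A$ and $B$. The new $X$ exceeds the old $Y$, the new $Y$ exceeds the
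old $X$, and the new $K_A(a)+K_B(b)$ is less than $K(a)$. Either way the gain
is at least $g$. Finally $S-\gamma K(a)\ge S-\gamma K(b)\ge g$. This proves
Lemma~\ref{lem:split}.\qed

\subsection{Properties of a $(2+\sqrt6)$-resilient instance}

Apply Lemma~\ref{lem:split} to each cluster $C_l$ with at least two points. Let
$u$ be the resulting function and $\lambda_l$ its price. On a singleton cluster
put $u=0$ and $\lambda_l=0$. Define $\Lambda_i=\sum_{j\in C_i}(e_j-r_j)$. The
first two inequalities below are from \cite{ABS12}.

\begin{lemma}\label{lem:prox}
For $j\in C_i$ and $l\ne i$ we have $r_j<\gamma d(c_l,j)$, $e_j>3r_j$ and
$e_j>u_j$.
\end{lemma}

\begin{proof}
For the first inequality, multiply $d(c_l,j)$ by $\gamma$ and apply
Lemma~\ref{lem:basic}. Next let $y\notin C_i$ have $d(y,j)=e_j$. The first
inequality gives $4r_j<e_j+r_y$ and $4r_y<e_j+r_j$, and hence $e_j>3r_j$.

Let $z\in C_i$ have the largest value $R=r_z$. Then $e_j\ge e_z-d(z,j)>2R-r_j$.
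Averaging this with $e_j>3r_j$ gives $e_j>r_j+R\ge u_j$.
\end{proof}

\begin{lemma}\label{lem:room}
$\lambda_l<\Lambda_i$ for all $i$ and $l$.
\end{lemma}

\begin{proof}
This follows from Lemma~\ref{lem:prox} if $i=l$ or $C_l$ is a singleton.
Otherwise suppose $\Lambda_i\le\lambda_l$. Let $(a,b,A,B)$ be the split of
$C_l$ from Lemma~\ref{lem:split}, and let $K$ refer to $C_l$. Let $O$ be
obtained from $\{c_1,\dots,c_k\}$ by replacing $c_i,c_l$ with $a,b$.

Fix $j\in C_i$ and $y\notin C_i$ with $d(y,j)=e_j$. We claim that
\begin{equation}\label{eq:near}
d(O,y)<\gamma\,d(c_i,y).
\end{equation}
This follows from Lemma~\ref{lem:prox} if $y\notin C_l$, and it is trivial if
$y=a$. Let $y\in C_l\setminus\{a\}$, and suppose $\gamma d(c_i,y)\le d(a,y)$.
Form $d'$ by multiplying by $\gamma$ the distance from $c_i$ to $y$ and the
distances from $a$ to $C_l\setminus\{y\}$. Put $Q=\gamma(K(a)-d(a,y))$. Serving
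$y$ from $c_i$ and the rest of $C_l$ from $a$ changes the partition. So
Lemma~\ref{lem:basic} gives
\[
Q+\gamma d(c_i,y)>S_l(d')\ge\min\{S_l,\ Q+d(a,y)\}.
\]
By our supposition the minimum must be $S_l$. Thus
$\gamma d(c_i,y)>S_l-\gamma K(a)\ge\theta\lambda_l$, and so
$d(c_i,y)>\lambda_l\ge\Lambda_i$. However, $d(c_i,y)\le e_j+r_j\le\Lambda_i$.
The last step is clear for $j=c_i$. For $j\ne c_i$ it follows from
$\Lambda_i\ge e_j-r_j+e_{c_i}$ and $e_{c_i}\ge e_j-r_j>2r_j$. This
contradiction proves \eqref{eq:near}.

By \eqref{eq:near}, each $j\in C_i$ has a center $o_j\in O$ with
$d(o_j,j)<e_j+\gamma(e_j+r_j)$. Form a new perturbation by multiplying by
$\gamma$ the distances from $a$ to $A$, from $b$ to $B$, and from $o_j$ to $j$
for $j\in C_i$. Compare $O$ with the optimal solution of
Lemma~\ref{lem:basic}. On $C_l$ it saves at least $\theta\lambda_l$. On $C_i$
it loses at most
\[
\sum_{j\in C_i}\bigl(\gamma d(o_j,j)-r_j\bigr)
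<\sum_{j\in C_i}\bigl(\theta e_j-(1-\gamma^2)r_j\bigr)
\le\theta\Lambda_i\le\theta\lambda_l ,
\]
and it loses nothing elsewhere. This contradicts optimality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gupper}}

Let $\lambda=\max_l\lambda_l$. On $C_i$, the functions $u+t(e-u)$ with
$0\le t<1$ are admissible and lie strictly below $e$. Their prices fill the
interval $[\lambda_i,\Lambda_i)$, which contains $\lambda$ by
Lemma~\ref{lem:room}. Lemma~\ref{lem:dual} completes the proof.\qed

\section{Fractional Optima for $k$-Median below $2+\sqrt6$}\label{sec:glower}

\begin{theorem}\label{thm:glower}
For every $1\le\alpha<2+\sqrt6$ there is an $\alpha$-resilient $k$-median
instance whose LP value is less than its optimal cost.
\end{theorem}

\subsection{The instance and its resilience}

We may assume $\alpha\ge4$. Now let $\gamma=1/\alpha$, so that
$\frac15<\gamma\le\frac14$ and $2\gamma(1+\gamma)>1-2\gamma$. Fix
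$\rho\in(\frac15,\gamma)$ and $\ell\in(1,2)$ with
\[
\kappa:=\gamma(1+\rho)\ell>1-2\gamma .
\]
Let $m$ be large, $N=m^2$ and $k=m+2$. The instance has two parts, and points
in different parts are at distance $100$.
\begin{itemize}
\item The part $C$ consists of special points $f_1,\dots,f_m$ and $N$ ordinary
points, divided into $m$ groups of size $m$. The point $f_i$ is at distance $3$
from group $i$ and at distance $1$ from the other ordinary points. All
remaining distances in $C$ are $2$.
\item The other part consists of a hub $h$, a set $B_0$ of $100N$ points at
distance $\rho\ell$ from $h$, and sets $B_1,\dots,B_m$ of $N$ points each at
distance $\ell$ from $h$. Distances within a set are $1/N$. Distances between
different sets are measured through $h$.
\end{itemize}
This is a metric; in $C$, note that a triangle with a side of length $3$ also
has a side of length $2$.

Fix an $\alpha$-perturbation $d'$. Let $\tau$ be the least cost under $d'$ of
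serving $C$ from one of its points. Then $\tau\le N+4m-2$, which is the cost of
$f_1$ under $d$.

\begin{lemma}\label{lem:two}
Serving $C$ from two of its points costs at least $\tau-(1-2\gamma)N-O(m)$.
\end{lemma}

\begin{proof}
If both centers are ordinary, the cost is at least $2\gamma(N-2)$, which
suffices. If exactly one is special, send everything to it. Apart from $O(m)$
points, each point then pays at most $1-2\gamma$ more. If both are special,
close one that serves at most half of the ordinary points. This adds at most
$(1-\gamma)N/2+O(m)\le(1-2\gamma)N+O(m)$.
\end{proof}

\begin{lemma}
For large $m$ the instance is $\alpha$-resilient, with clusters $C$,
$B_0\cup\{h\}$, $B_1,\dots,B_m$.
\end{lemma}

\begin{proof}
One center in each of $C,B_0,\dots,B_m$ achieves cost $\tau+O(m)$. Consider an
optimal solution under $d'$. It has a center in $C$ and one in $B_0$, since
otherwise it costs more than $4N$. The points of $C$ are served within $C$,
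because $3<100\gamma$.

Suppose $t\ge1$ of the sets $B_1,\dots,B_m$ contain no center, and $C$ contains
$1+t'$ centers. If $h$ is not a center, then $t\ge t'$ and these $t$ sets cost
at least $t\kappa N$. If $h$ is a center, then $t\ge t'+1$ and they cost at
least $t\gamma\ell N$. There are three cases.
\begin{itemize}
\item If $t'=0$, the total cost is at least $\tau+\gamma\ell N$.
\item If $t'=1$, the $t$ sets cost at least
$\min(\kappa,2\gamma\ell)N=\kappa N$. By Lemma~\ref{lem:two} the total is at
least $\tau+(\kappa-1+2\gamma)N-O(m)$.
\item If $t'\ge2$, they cost at least $\min(2\kappa,3\gamma\ell)N=2\kappa N$,
and $2\kappa>1$.
\end{itemize}
In each case the cost is at least $\tau+\Omega(N)$, with constants independent
of $d'$. This is not optimal for large $m$.

So each of $C,B_0,\dots,B_m$ contains exactly one center, and each of their
points strictly prefers that center. The hub strictly prefers the center in
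$B_0$, because $\rho\ell<\gamma\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:glower}}

Take an optimal integral solution under $d$. It pays $N+4m-2$ for $C$. Replace
its center in $C$ by a $1/(m-1)$ fraction of every $f_i$. Each ordinary point
can now be served entirely at distance $1$, so $C$ costs at most $N+2m$. We
have saved $2m-2$ and used an extra $1/(m-1)$ of a center.

Let $\zeta=1/(m-1)^2$. Open $h$ to extent $\zeta$. For each $i\ge1$, lower the
center of $B_i$ by $\zeta$ and send a $\zeta$ fraction of each point of $B_i$
to $h$. This frees $(m-1)\zeta=1/(m-1)$ of a center, so the solution is
feasible. It adds a cost of at most $mN\zeta\ell=\ell m^3/(m-1)^2$. Since
$\ell<2$, this is less than $2m-2$ for large $m$.\qed

\appendix
\section{Proofs for Section~\ref{sec:prelim}}\label{app}

\subsection{Proof of Lemma~\ref{lem:basic}}
An optimal solution under $d'$ induces $\mathcal C$, and each of its centers
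serves itself. So it costs at least $\sum_iS_i(d')$. Serving each $C_i$ from
$c_i'$ attains this value. Any assignment of this cost is a nearest-center
assignment to an optimal set of centers, and therefore induces $\mathcal C$.
The last statement follows by moving the single point $j$ to $c_l'$.\qed

\subsection{Proof of Lemma~\ref{lem:dual}}
Let $\lambda\ge0$ be the common price. For $f\in C_i$, every point
$j\notin C_i$ has $u_j<e_j\le d(f,j)$. Hence
\[
\sum_{j\in V}\bigl(u_j^p-d(f,j)^p\bigr)_+
=\sum_{j\in C_i}\bigl(u_j^p-\min(u_j,d(f,j))^p\bigr)\le\lambda .
\]
So a feasible $(x,y)$ costs
\[
\sum_ju_j^p-\sum_{f,j}x_{fj}\bigl(u_j^p-d(f,j)^p\bigr)
\ge\sum_ju_j^p-\lambda\sum_fy_f\ge\sum_iS_i ,
\]
and the centers $c_i$ attain this bound. Equality forces $x_{fj}=0$ whenever
$f$ and $j$ are in different clusters. Then each cluster has $y$-mass at least
$1$, hence exactly $1$, and $x_{fj}=y_f$ within clusters. Thus $(x,y)$ is the
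expectation of the integral solution that draws one center from each cluster
according to $y$ and assigns the cluster to it. Every outcome is feasible, so
every outcome is optimal.\qed

\subsection{Proof of Lemma~\ref{lem:grow}}
Let $\delta=t/(2\log n)$. Pick a remaining point of $J$, and let $B_s$ be the
set of remaining points of $J$ within distance $s\delta$ of it. Take the least
integer $s\ge0$ with $|B_{s+1}|\le2|B_s|$. Then $2^s\le|B_s|\le n$, so $B_s$
has diameter at most $t$. Keep $B_s$, delete $B_{s+1}$ from the remaining
points, and repeat. The kept sets are more than $\delta$ apart and contain at
least half of $J$.\qed

\end{document}
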